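# Bounds on the Shrinkage of Hard Diffractive Processes at HERA

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $J/\psi$ photoproduction the effective Pomeron trajectory has a higher intercept and a smaller slope than the soft one. The two effects are shown to be linked if the hard amplitude evolves linearly from a soft Regge pole. An exact sum rule, valid for any order of the evolution kernel, relates the intercept, the shrinkage $\alpha'$ and the $t$-slope. Two-sided bounds on $\alpha'$ follow for leading-order quark and gluon evolution. For gluon evolution the sharp inequality $\alpha'\ge\alpha_0'e^{-\delta Y}$ is proved, where $\alpha_0'$ is the soft slope, $\delta$ the excess over the soft intercept and $Y$ the rapidity range. With a $(1-x)^5$ input and the HERA intercept, a refined form gives $\alpha'\ge0.119$ GeV$^{-2}$, close to the measured value.

## 1 Introduction

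A striking outcome of the HERA programme is that the diffractive peak in $J/\psi$ photoproduction shrinks with energy, at about half the rate seen in soft scattering. The review [1] reported $\alpha(0)=1.201$ and $\alpha'=0.126$ GeV$^{-2}$, to be compared with the soft trajectory [2]

$$\alpha_0(t)=1+\Delta+\alpha_0't,\qquad \Delta=0.08,\quad \alpha_0'=0.25\ \text{GeV}^{-2}.$$

It treated the two changes as separate observations and regarded the remaining shrinkage as being at odds with perturbative QCD. Later measurements confirmed the shrinkage [3,4].

A decrease of $\alpha'$ with the hard scale was anticipated in [5]. Frankfurt, Strikman and Weiss [6] traced it to DGLAP evolution, which makes small-$x$ partons descend from parents of larger $x$ and smaller transverse spread. They studied the effect numerically, as did Diehl and Kugler [7] for skewed quark and gluon distributions. A reduction was also found numerically in $k_t$-factorization [8]. These calculations concern particular inputs and scales. To my knowledge, no exact relation or bound connecting $\alpha'$ with the intercept has been given.

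The process considered is $\gamma^{(*)}p\to Vp$ at energy $W$, with $-t$ small compared with the hard scale. The skewness is $\xi\simeq(Q^2+M_V^2)/2W^2$, and $Y=\ln(2/\xi)$. As in [7], the real part is neglected, so that $d\sigma/dt\propto A(Y,t)^2$, with $A$ the absorptive amplitude divided by $W^2$. The observables at a given energy are

$$\alpha(t)=1+\partial_Y\ln A,\qquad \alpha'=\partial_t\alpha|_{t=0},\qquad b=2\,\partial_t\ln A|_{t=0},\qquad \delta=\alpha(0)-\alpha_0(0).$$

Two assumptions define the framework.

**(A) Linear evolution.** Let $f_i(y,t)$, $i=g,q$, be the zero-skewness gluon and quark singlet momentum densities at the starting scale. Here $y=\ln(1/x)$, and $f_i=0$ for $y<0$. The amplitude is

$$A(Y,t)=\sum_i\int_{u\ge0}dK_i(u)\,f_i(Y-u,t),\tag{1}$$

where the kernels $K_i$ do not depend on $t$. They contain the evolution, the coefficient function and the skewness.

For $J/\psi$ production at leading order (LO), $A\propto H^g(\xi,\xi,t)$ [9]. The Shuvaev transform [10], in the form derived in [11], gives

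$$H^g(\xi,\xi,t)=\frac{16}{\pi}\int_0^1dz\,z^{3/2}(1-z)^{1/2}\,H^g\!\left(\frac{\xi}{2z},0,t\right).\tag{2}$$

This is of the type (1), with $z=e^{-u}$.

**(B) Regge-pole input.** Write the forward inputs as $f_i(y,0)=e^{\Delta y}\varphi_i(y)$, and put $\eta=-\alpha_0't\ge0$. Then

$$f_i(y,t)=R(t)\,e^{\Delta y}\int_{[0,y]}e^{-\eta(y-s)}\,d\varphi_i(s),\qquad R(0)=1.\tag{3}$$

In Mellin space this moves the pole at $\alpha_0(0)$ to $\alpha_0(t)$. It is the ansatz used in the fits of Kumerički and Müller [12], taken here with a common trajectory and residue $R(t)$ for quarks and gluons. The function $R$ is arbitrary.

The results fall into two groups: those that allow quark–gluon mixing, and stronger ones for the gluon channel. No new data are presented.

## 2 Results

### 2.1 Quark and gluon evolution

Dividing the soft energy dependence out of the forward amplitude defines

$$F(y)=e^{-\Delta y}A(y,0),\qquad E(u)=\frac{F(Y-u)}{F(Y)},\qquad m=\int_0^YE(u)\,du .$$

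Thus $\delta=F'(Y)/F(Y)$. It is assumed that $F(Y)>0$ and that $F$ is continuously differentiable near $Y$. At small $y$, $F$ is only an auxiliary function defined by (1).

**Result 1.** *Under (A) and (B), for kernels of any order and sign,*

$$\alpha(t)=\alpha_0(t)+\frac{\delta}{N(t)},\qquad N(t)=1-\eta\int_0^Ye^{-\eta u}E(u)\,du,\tag{4}$$

*wherever $N(t)\neq0$. In particular,*

$$\alpha'=\alpha_0'\,(1-\delta m)=\alpha_0'-\tfrac12\,\delta\,(b-b_R),\tag{5}$$

*where $b_R=2R'(0)$ depends on neither the energy, the hard scale nor the meson.*

*Proof.* Equation (1) at $t=0$ gives $dF=\sum_i(e^{-\Delta u}dK_i)*d\varphi_i$, where $*$ denotes convolution. Inserting (3) into (1) therefore yields

$$A(Y,t)=R(t)\,e^{\Delta Y}J(Y),\qquad J(Y)=\int_{[0,Y]}e^{-\eta(Y-y)}\,dF(y).$$

Integration by parts gives $J=F(Y)N(t)$, and differentiation gives $J'=F'-\eta J$. Hence $\partial_Y\ln A=\Delta-\eta+\delta/N$, which is (4).

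Since $N=1+\alpha_0'tm+O(t^2)$, one obtains $\alpha'=\alpha_0'(1-\delta m)$ and $b=b_R+2\alpha_0'm$. Eliminating $m$ completes (5). ∎

The energy dependence at $t=0$ thus determines the trajectory at every $t$. At LO, $m$ can be bounded without knowing the starting scale, the coupling or the quark-to-gluon ratio. Define

$$\phi_n(y)=w^n,\qquad m_n(y)=\frac{1}{\phi_n(y)}\int_0^y\phi_n=\frac1{w^n}\Big(y-\sum_{j=1}^n\frac{w^j}{j}\Big),\qquad w=1-e^{-y},$$

with $\phi_n=0$ for $y<0$. The Laplace transform of $d\phi_n$ is $\prod_{j=1}^n j/(j+\omega)$. So $d\phi_n$ is a convolution of exponential densities with rates $1,\dots,n$.

**Result 2.** *Consider the amplitude (2) with complete LO singlet evolution. Let the forward inputs be non-negative multiples of $x^{-\Delta}(1-x)^{n_i}$, with integers $n_i\ge n\ge0$. Then $\delta>0$ and $\alpha'<\alpha_0'$. For every $0\le\ell<Y$,*

$$\int_0^\ell E\,du\;\le\; m\;\le\;\int_0^\ell E\,du+E(\ell)\,m_n(Y-\ell).\tag{6}$$

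*If the forward cross section is a power of $W$ over the last $\ell$ units of rapidity, then*

$$e^{-\delta\ell}\big[1-\delta\,m_n(Y-\ell)\big]\;\le\;\frac{\alpha'}{\alpha_0'}\;\le\; e^{-\delta\ell}.\tag{7}$$

*Proof.* The LO splitting functions are non-negative apart from diagonal terms at $z=1$, so the evolution operator is positive. The kernel in (2) is continuous and strictly positive for $u>0$. Hence $F'>0$, which gives $\delta>0$, $m>0$ and the left side of (6).

Each $\phi_{n_i}$ is the convolution of $\phi_n$ with a positive measure. Therefore

$$F(y)=\int\phi_n(y-s)\,d\mu(s),\qquad \mu\ge0.$$

Since $\ln\phi_n$ is concave, $\phi_n(y-s)/\phi_n(y)$ is non-decreasing in $y$ for every $s\ge0$. So is $F/\phi_n$. For $u\ge\ell$ this means

$$E(u)\le E(\ell)\,\frac{\phi_n(Y-u)}{\phi_n(Y-\ell)},$$

and integration gives the right side of (6). For a power law, $E(u)=e^{-\delta u}$ on $[0,\ell]$, and (5) turns (6) into (7). ∎

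The final ZEUS values [3], with statistical errors only and $b$ quoted at $W=90$ GeV, are

$$\alpha(0)=1.200\pm0.009,\qquad \alpha'=0.115\pm0.018\ \text{GeV}^{-2},\qquad b=4.15\pm0.05\ \text{GeV}^{-2}.$$

The trajectory parameters are averages over $W$ and $t$. Reading them as local values at 90 GeV and $t=0$ is an approximation, made in all comparisons below. It gives $\delta=0.12$ at $Y=8.125$.

For $n=5$, Eq. (7) with $\ell=0$ requires $\alpha'\ge0.074$ GeV$^{-2}$. If the power law is taken to hold down to $W=30$ GeV, then $\ell=2.197$ and $m_5(Y-\ell)=3.71$, so that

$$0.106\le\alpha'\le0.193\ \text{GeV}^{-2}.$$

No measured $t$ dependence enters this interval. It contains both the ZEUS value and the H1 value of $0.164$ GeV$^{-2}$ [4].

Inserting the ZEUS values into (5) gives $b_R\approx1.9$ GeV$^{-2}$. The combination $b-2(\alpha_0'-\alpha')/\delta$ should keep this value at other energies and hard scales.

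In summary, linear evolution of the soft pole raises the intercept and lowers $\alpha'$ together, and the size of one effect constrains the other.

### 2.2 Gluon evolution

In this section the feeding of gluons by quarks is omitted. This is exact for $n_f=0$ and in the limit $N_c\to\infty$. The full LO function $P_{gg}$ is kept, with running coupling and no small-$x$ approximation.

The input shape $\varphi$ may be any bounded, non-decreasing, log-concave function. This class includes $(1-x)^n$ for every real $n\ge0$.

**Result 3.** *Let $\Delta\ge0.07$, and let the amplitude be given by (2). At every scale above the starting scale and for every $Y$ with $F(Y)>0$, the following statements hold.*

*(a) The shrinkage obeys*

$$\alpha_0'\,e^{-\delta Y}\le\alpha'<\alpha_0'.\tag{8}$$

*(b) Define $L\le Y$ by $\alpha'=\alpha_0'e^{-\delta L}$. Then for all $t<0$,*

$$\alpha(0)+\alpha't\;\le\;\alpha(t)\;\le\;\alpha(0)-\frac{\eta\,(\delta+\eta)}{\eta+\delta\,e^{(\delta+\eta)L}}.\tag{9}$$

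*(c) If $\varphi=(1-x)^n$ with integer $n\ge1$, then*

$$\frac{\alpha'}{\alpha_0'}\;\ge\;(1-e^{-Y})^n\,e^{-\delta Y}\prod_{j=1}^n\Big(1+\frac{\delta}{j}\Big)-\frac{nY}{e^Y-1}.\tag{10}$$

The proof rests on the concavity of $\ln F$, which is established first. One published theorem is needed:

> If two probability distributions have log-concave cumulative distribution functions, then so does their convolution.

This is the closure of distributions with increasing failure rate under convolution [13], applied to the reflected variables. An atom at the lower end of the support is allowed.

**Log-concavity.** With $z=e^{-u}$, gluon emission has the density

$$p(u)=zP_{gg}(z)=2N_c\,\frac{(1-z+z^2)^2}{1-z},\qquad \frac{d\ln p}{du}=\frac{z\,(1-5z+3z^2)}{(1-z)(1-z+z^2)}.$$

The derivative is negative for $1/4\le z<1$. For $z\le1/4$ it is smaller than $0.07$ provided that

$$h(z)=0.07-1.14z+5.14z^2-3.07z^3>0.$$

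On this interval $h''>5.6$, while $h(1/8)>0.0018$ and $|h'(1/8)|<0.0011$. Hence $h>0.0018-0.0011^2/11.2>0$. It follows that $q(u)=p(u)e^{-\Delta u}$ is decreasing. The soft intercept 1.08 satisfies the required condition.

Let $\tau=\int(\alpha_s/2\pi)\,d\ln\mu^2$. Up to a constant factor, the evolution kernel weighted by $e^{-\Delta u}$ is the probability measure with Laplace transform

$$\exp\Big[\tau\int_0^\infty q(u)\,(e^{-\omega u}-1)\,du\Big].\tag{11}$$

The virtual terms affect only the constant.

Put $q_\epsilon(u)=q(\max(u,\epsilon))$ and $\Lambda=\tau\int_0^\infty q_\epsilon\,du<\infty$. For an integer $M>\Lambda$, consider the measure with mass $1-\Lambda/M$ at $u=0$ and density $\tau q_\epsilon/M$ for $u>0$. Its cumulative function is concave on $[0,\infty)$, and hence log-concave. By [13], the same holds for its $M$-fold convolution.

As $M\to\infty$ and then $\epsilon\to0$, the Laplace transform of this convolution tends to (11). Log-concavity is preserved by the resulting weak limits. The statement for finite $\epsilon$ is a special case of a theorem of Badía, Sangüesa and Federgruen on random sums [14].

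The weighted skewness kernel is proportional to $e^{-(5/2+\Delta)u}(1-e^{-u})^{1/2}$. It is a log-concave density, so its cumulative function is log-concave too. Two more applications of [13] show that the following are both log-concave:

- the cumulative function $F_K$ of the complete weighted kernel;
- the reduced amplitude $F=F_K*d\varphi$.

**Proof of (a).** The concave function $\ln F$ lies below its tangent at $Y$, so

$$E(u)\le e^{-\delta u}.\tag{12}$$

Therefore $\delta m\le1-e^{-\delta Y}$, and (5) gives the lower bound. The upper bound follows from $\delta>0$ and $m>0$, as in Result 2. ∎

**Proof of (b).** Set $E=0$ for $u>Y$. An elementary fact is used twice. If $D(u)$ has zero integral and is first non-negative and then non-positive, then $\int_0^\infty e^{-\eta u}D\,du\ge0$. To see this, subtract from $e^{-\eta u}$ its value at the crossing point.

First take $D=e^{-\delta u}\theta(L-u)-E(u)$. Its integral vanishes by (5) and the definition of $L$, and (12) gives the required signs. Thus

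$$N(t)\ge\frac{\delta+\eta\,e^{-(\delta+\eta)L}}{\delta+\eta}.$$

Next take $D=E(u)-e^{-u/m}$. Its integral also vanishes. The signs are as required because $\ln E+u/m$ is concave and vanishes at $u=0$. Thus

$$N(t)\le\frac{1}{1+\eta m}.$$

Inserting the two bounds into (4) gives (9). ∎

**Proof of (c).** Let $v=\phi_n'$ and

$$\Phi_c(y)=\int_0^yv(s)\,e^{c(y-s)}\,ds,\qquad \Phi_c'=c\,\Phi_c+v.$$

Since $F/\phi_n$ is non-decreasing, $\delta\ge v(Y)/\phi_n(Y)=n/(e^Y-1)$. By continuity there is a $c\in[0,\delta)$ with

$$c+\frac{v(Y)}{\Phi_c(Y)}=\delta.$$

Put $C=F(Y)/\Phi_c(Y)$ and $\Psi=F-C\Phi_c$. Then $\Psi(0)=\Psi(Y)=\Psi'(Y)=0$. Also $\Psi=v*\psi$ with $\psi=F_K-Ce^{cy}$ for $y\ge0$, so that

$$\psi=\prod_{j=1}^n\Big(1+\frac{\partial_y}{j}\Big)\Psi.$$

The next step is the classical variation-diminishing argument [15]. Suppose that $\Psi>0$ somewhere in $(0,Y)$. By the mean value theorem applied to $e^y\Psi$, the function $(1+\partial_y)\Psi$ is positive at one point and negative at a later one. It also vanishes at $Y$. It therefore shows the pattern $(>0,\,<0,\,\ge0)$ at three increasing points.

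Each remaining factor $1+\partial_y/j$ acts on a function that vanishes at $y=0$. The mean value theorem, applied to $e^{jy}$ times that function, shows that the pattern persists. So $\psi$ has this pattern. But $\ln F_K-cy$ is concave, so the set where $\psi\ge0$ is an interval. This is a contradiction, and hence $\Psi\le0$ on $[0,Y]$.

It follows that

$$m\le m_*=\frac{1}{\Phi_c(Y)}\int_0^Y\Phi_c\,dy\le Y,\qquad c\,m_*=1-\frac{\phi_n(Y)}{\Phi_c(Y)}.$$

Moreover,

$$\delta-c\le\frac{n}{e^Y-1},\qquad \Phi_c(Y)\le\Phi_\delta(Y)\le e^{\delta Y}\prod_{j=1}^n\frac{j}{j+\delta}.$$

Substituting these into $\delta m\le c\,m_*+(\delta-c)Y$ and using (5) proves (10). ∎

**Sharpness.** The lower bound in (8) and the upper bound in (9) become equalities for $F\propto e^{\delta y}$ on $[0,Y]$. They are therefore the best that log-concavity allows.

The exponent in (8) is also optimal for the actual QCD kernel. At fixed scale $F$ tends to a constant as $Y\to\infty$, so $m/Y\to1$. The function $\delta(Y)$ is non-increasing and integrable at infinity, so $\delta Y\to0$. Hence $L/Y\to1$, and $\delta Y$ cannot be replaced by any fixed fraction of itself.

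The double-logarithmic solution shows how close the bound can be at moderate energy. With $\Delta=0$, a flat input and no skewness, $F=I_0(\sigma)$ with $\sigma=2\sqrt{2N_c\tau Y}$. Then

$$\delta Y=\frac{\sigma I_1(\sigma)}{2I_0(\sigma)},\qquad \frac{\alpha'}{\alpha_0'}=1-\frac{I_1^2(\sigma)}{I_0^2(\sigma)}.$$

At $\sigma=2.5$, where $\delta Y=0.96$ is close to the HERA value, the ratio is $0.41$ and the bound is $0.38$.

**Dependence on the input.** The lower bounds in (8) and (10) do not require the exact form (3). Insert a factor $e^{t\kappa(s)}$ under its integral, with $\kappa$ non-decreasing. The choice $\kappa=\alpha_0's$ gives the other common ansatz, $f_g=R(t)\,x^{1-\alpha_0(t)}\varphi$.

The forward amplitude is unchanged, and $\alpha'$ acquires the extra term $\partial_Y\langle\kappa\rangle$, where the average has the weight $F_K(Y-s)\,d\varphi(s)$. For $Y_2>Y_1$, log-concavity makes $F_K(Y_2-s)/F_K(Y_1-s)$ non-decreasing in $s$. The weight thus moves to larger $s$ as $Y$ grows, and the extra term is non-negative.

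**Comparison with the data.** For $\delta=0.12$ and $Y=8.125$, Eq. (8) gives $\alpha'\ge0.094$ GeV$^{-2}$ for every admissible input shape. For $n=5$, Eq. (10) gives

$$\alpha'\ge0.119\ \text{GeV}^{-2}.$$

The statistical error of the intercept shifts this bound by about $\mp0.007$ GeV$^{-2}$. The ZEUS value agrees with the bound within errors, and the H1 value lies above it.

The same input gives $L\le6.15$. Equation (9) then requires

$$\alpha(0)-\alpha(-0.5\ \text{GeV}^2)\ge0.045,$$

where the ZEUS fit has $0.058\pm0.009$. Conversely, by (8), a slope below $0.05$ GeV$^{-2}$ at this energy would need an intercept above 1.27.

These statements have three limitations:

- They depend on the soft-pole input. Valence quarks, and different trajectories for quarks and gluons, are not included.
- Corrections in $t$ over the hard scale lie outside (A). They have been estimated to contribute to $\alpha'$ at order $(\alpha(0)-1)/Q^2_{\rm eff}$ [16], which need not be negligible for the $J/\psi$.
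- Result 3 has not been proved with quark–gluon mixing. In that case the bounds established here are those of Result 2.

In summary, the shrinkage seen at HERA does not conflict with perturbative evolution. Gluon evolution from the soft Pomeron cannot remove the shrinkage at any scale, and at the measured intercept it must leave about as much as is observed.
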